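\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\logic}[1]{\textup{\textsf{#1}}}
\newcommand{\FOC}{\logic{FO+C}}
\newcommand{\STCC}{\logic{STC+C}}
\newcommand{\DTC}{\logic{DTC}}
\newcommand{\FPC}{\logic{FP+C}}
\newcommand{\LREC}{\logic{LREC}_{=}}
\newcommand{\LOGSPACE}{\textup{LOGSPACE}}
\newcommand{\PTIME}{\textup{PTIME}}

\begin{document}

\title[Chordal Claw-Free Graphs: A Short Proof]{Capturing Logarithmic Space and Polynomial Time on Chordal Claw-Free Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
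\keywords{Chordal claw-free graphs, clique trees, definable canonization, logarithmic space, descriptive complexity}

\begin{abstract}
We give a short proof of Gru{\ss}ien's theorem that chordal claw-free graphs admit $\LREC$-definable canonization. Once the clique tree is rooted at a leaf, the cliques containing a given vertex are determined by one node and one number. This lets us write the graph into an uncolored directed tree, with the vertices of the graph among the nodes. The tree is definable from the graph, and the graph from any ordered copy of the tree, in symmetric transitive closure logic with counting. The theorem then follows from the canonization of directed trees. The resulting canonization has no parameters and treats disconnected graphs directly.
\end{abstract}

\maketitle

\section{Introduction}

Descriptive complexity measures the difficulty of a problem by the logic needed to express it. Its first result was Fagin's characterization of NP by existential second-order logic~\cite{Fag74}. In the presence of a linear order, fixed-point logic captures $\PTIME$~\cite{Imm86,Var82} and deterministic transitive closure logic $\DTC$ captures $\LOGSPACE$~\cite{Imm87}. The usual way to carry these results over to a class of unordered graphs is \emph{definable canonization}: one defines, inside each graph of the class, an ordered copy of it.

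For logarithmic space, trees are already an obstacle. They can be canonized in logarithmic space~\cite{Lin92}, but not in transitive closure logic with counting~\cite{EI00}. Grohe, Gru{\ss}ien, Hernich and Laubner~\cite{GGHL13} overcame this with the limited recursion logic $\LREC$, in which they canonized trees and interval graphs.

For polynomial time, fixed-point logic with counting $\FPC$ suffices on all classes with excluded minors~\cite{Gro17} and on interval graphs~\cite{Lau10}. Grohe~\cite{Gro10} showed that it fails on chordal graphs and succeeds on chordal line graphs, and he conjectured that it succeeds on chordal claw-free graphs. Gru{\ss}ien~\cite{Gru19} confirmed the conjecture by proving that this class admits $\LREC$-definable canonization. Her theorem has since been applied to the Weisfeiler--Leman algorithm~\cite{BGKO23}; we know of no second proof. This paper gives a much shorter one.

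The proof in~\cite{Gru19} classifies the branching nodes of the clique tree, colors every node with three intersection sizes, and canonizes the colored tree. The vertices of the graph are no longer present in the result. They are recreated by a post-order traversal that hands out numbers. This algorithm is verified by a long induction with four invariants, shown to run in logarithmic space, and then translated back into logic. A separate result assembles the connected components.

Our idea is to keep the vertices in the tree. In a clique tree rooted at a leaf, the cliques containing a vertex either form a vertical path, or they are one node together with all its children. In both cases a node and a number describe them. We hang the vertex below that node and record the number by pendant leaves. Any ordered copy of the resulting tree then orders the vertices, and their adjacencies can be read off directly. The coloring, the traversal, the induction and the space analysis all disappear. One short lemma replaces the classification of branching nodes, and two extra levels of the tree take care of the components.

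We keep from~\cite{Gru19} the plan of canonizing a clique tree rooted at a leaf. The facts about clique trees in Section~\ref{sec:structure} are also contained in that paper, or follow readily from it, and we say below where they appear. We prove all of them from scratch. The main theorem relies on three outside results, all used in~\cite{Gru19} as well: chordal graphs have clique trees, $\LREC$ has the basic closure properties of Proposition~\ref{prop:logic}, and directed trees can be canonized in $\LREC$.

\subsection*{Structure}
Section~\ref{sec:prelims} fixes notation and states the logical tools. Section~\ref{sec:structure} proves three lemmas on clique trees. In Section~\ref{sec:code} we encode a graph as a directed tree, and in Section~\ref{sec:canon} we decode it and obtain the main theorem. Sections~\ref{sec:implications} and~\ref{sec:conclusion} contain consequences and closing remarks.

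\section{Basic Definitions and Notation}\label{sec:prelims}

\subsection{Graphs and Trees}

Graphs are finite, simple and non-empty. The set $N[v]$ consists of the vertex $v$ and its neighbors. A \emph{max clique} is an inclusion-maximal set of pairwise adjacent vertices. A graph is \emph{chordal} if it has no induced cycle of length at least~$4$, and \emph{claw-free} if no vertex has three pairwise non-adjacent neighbors. Two sets \emph{meet} if their intersection is non-empty.

The vertices of a tree are called \emph{nodes}. A node lies \emph{between} $A$ and $C$ if it is an inner node of the path from $A$ to $C$. A \emph{leaf} of an undirected tree is a node of degree at most~$1$. A \emph{directed tree} is a rooted tree whose edges point from parents to children; its \emph{leaves} are the nodes without children. Every node counts as an ancestor and a descendant of itself.

\subsection{Logics and Transductions}

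First-order logic with counting, $\FOC$, is evaluated on a structure with universe $U$ together with the ordered number sort $\{0,\dots,|U|\}$. It can count the tuples that satisfy a formula. The logic $\STCC$ adds reachability in definable undirected graphs, and $\LREC$ is the extension of $\FOC$ by a limited recursion operator from~\cite{GGHL13}. We never use this operator explicitly.

In a forest, $\STCC$ can say that two nodes are connected, and that they are still connected once a third node is deleted. It can therefore express
\begin{equation}\label{eq:path}
\text{``$z$ lies on the path from $x$ to $y$''.}
\end{equation}

For a logic $\logic{L}$, an \emph{$\logic{L}$-transduction} $\Theta$ is a list of $\logic{L}$-formulas that defines a structure $\Theta[A]$ in a structure $A$. One formula selects a set of tuples of a fixed type, whose entries may be elements or numbers. A second defines an equivalence relation, and the classes of the selected tuples form the universe of $\Theta[A]$. The remaining formulas define its relations. The universe may also be a disjoint union of a fixed number of such quotients: pad the tuples to a common type, let the equivalence ignore the padding, and distinguish the parts by tags made of the numbers $0$ and $1$.

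\begin{proposition}[{\cite[Section~6]{GGHL13}, \cite{Gru17}}]\label{prop:logic}
Every $\STCC$-formula is equivalent to an $\LREC$-formula. If $\Theta_1$ and $\Theta_2$ are $\LREC$-transductions, then there is an $\LREC$-transduction $\Theta$ with $\Theta[A]\cong\Theta_2[\Theta_1[A]]$ whenever the right-hand side is defined.
\end{proposition}

\subsection{Canonization}

An \emph{ordered copy} of a structure $A$ is a structure isomorphic to $A$, expanded by a linear order of its universe. An \emph{$\logic{L}$-canonization} of a class is an $\logic{L}$-transduction $\Theta$ such that $\Theta[A]$ is an ordered copy of $A$ for every $A$ in the class. As formulas are invariant under isomorphism, isomorphic inputs give isomorphic ordered copies. A class with an $\logic{L}$-canonization \emph{admits $\logic{L}$-definable canonization}. (The definition in~\cite{Gru19} is more generous in that it allows parameters. We do not need them.)

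\begin{theorem}[{\cite[Section~4]{GGHL13}}]\label{thm:trees}
The class of directed trees has an $\LREC$-canonization.
\end{theorem}

\section{Clique Trees and their Structure}\label{sec:structure}

\subsection{Clique Trees of Chordal Graphs}

For a graph $G$, let $\CM$ be the set of its max cliques and $\CM_v$ the set of those containing $v$. For distinct vertices $u$ and $v$,
\begin{equation}\label{eq:adj}
u\text{ and }v\text{ are adjacent}\iff \CM_u\text{ meets }\CM_v .
\end{equation}
A \emph{clique tree} of $G$ is a tree with node set $\CM$ in which every $\CM_v$ induces a subtree. Every chordal graph has one~\cite{Bun74,Gav74}. Since intersections of subtrees are connected, the nodes containing a given clique form a subtree. In particular, a node between $A$ and $C$ contains $A\cap C$.

If $G$ is connected, then adjacent nodes $A$ and $B$ meet. Otherwise every $\CM_v$ would lie on one side of the edge $AB$, and by~\eqref{eq:adj} the two sides would disconnect $G$.

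For the rest of this section, $G$ is a connected chordal claw-free graph and $T$ is a clique tree of~$G$.

\subsection{Clique Trees without Claws}

Claw-freeness enters the proof only through the next lemma (compare~\cite[Lemmas~3.1 and~3.2]{Gru19}).

\begin{lemma}\label{lem:claw}
Let $B$ be a node of $T$.
\begin{enumerate}
\item[(a)] Three nodes from three different components of $T-B$ have no vertex in common. Hence every $\CM_v$ induces a path.
\item[(b)] If $B$ lies between $A$ and $C$, and $A$ meets $C$, then $B\subseteq A\cup C$.
\end{enumerate}
\end{lemma}

\begin{proof}
No set $\CM_v$ meets three pairwise disjoint sets $\CM_a,\CM_b,\CM_c$, because by~\eqref{eq:adj} the vertices $a,b,c$ would be pairwise non-adjacent neighbors of $v$.

Say that a node is \emph{behind} $X\ne B$ if its path to $B$ contains $X$. Choose a vertex $p(X)\in X$ that is missing from the next node on the path from $X$ to $B$. This is possible because $X$ is a maximal clique. Then the whole subtree $\CM_{p(X)}$ is behind $X$.

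(a) Suppose $v\in X\cap Y\cap Z$, where $X,Y,Z$ lie in different components of $T-B$. Then $\CM_v$ meets the pairwise disjoint sets $\CM_{p(X)},\CM_{p(Y)},\CM_{p(Z)}$, which is impossible.

(b) Let $v\in A\cap C$, so that $v\in B$, and suppose $b\in B\setminus(A\cup C)$. The subtree $\CM_b$ contains $B$ but neither $A$ nor $C$, so it has no node behind $A$ or behind $C$. Thus $\CM_v$ meets the pairwise disjoint sets $\CM_{p(A)},\CM_b,\CM_{p(C)}$, which is again impossible.
\end{proof}

Next we describe the nodes and edges of $T$ in first-order terms. The naming of cliques by triples is from~\cite[Lemma~4.1]{Gru19} and goes back to~\cite{Lau10}. For related results on the sets $A\cap B$ and the uniqueness of clique trees, see~\cite{KM02,NS18}.

\begin{lemma}\label{lem:def}\leavevmode
\begin{enumerate}
\item[(a)] Every max clique equals $N[u]\cap N[v]\cap N[w]$ for some vertices $u,v,w$.
\item[(b)] Distinct max cliques $A,B$ are adjacent in $T$ if and only if $A\cap B$ is non-empty and contained in no third max clique. In particular, $T$ is unique.
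\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B\in\CM$ and $v\in B$. At most two neighbors of $B$ contain $v$, by Lemma~\ref{lem:claw}(a). Choose $u,w\in B$ so that each of these neighbors omits $u$ or $w$. The subtree of nodes containing $\{u,v,w\}$ includes $B$ and no neighbor of $B$, so it is $\{B\}$. Any vertex of $N[u]\cap N[v]\cap N[w]$ forms a clique with $u,v,w$ and therefore lies in $B$. The other inclusion holds because $B$ is a clique.

(b) If $A$ and $B$ are not adjacent, a node between them contains $A\cap B$. Now let them be adjacent, so that $S:=A\cap B\neq\emptyset$, and suppose a third node contains $S$. The nodes containing $S$ form a subtree, so some third node $C\supseteq S$ is adjacent to $A$ or $B$, say to $B$. Lemma~\ref{lem:claw}(b) gives $B\subseteq A\cup C$. Hence $B\subseteq S\cup C=C$, a contradiction.
\end{proof}

\subsection{Straight and Bent Vertices}

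Root $T$ at a leaf $R$. Call a vertex $v$ \emph{bent} if some node of $\CM_v$ has two children in $\CM_v$, and \emph{straight} otherwise. The following lemma is all we need of the theory of star and fork cliques in~\cite[Section~3.4]{Gru19}.

\begin{lemma}\label{lem:bent}
If $v$ lies in a node $B$ and in two children of $B$, then $\CM_v$ consists of $B$ and all children of $B$.
\end{lemma}

\begin{proof}
Let $A$ and $C$ be the ends of the path $\CM_v$. The node $B$ lies between them, so $B\subseteq A\cup C$ by Lemma~\ref{lem:claw}(b). Call a neighbor of $B$ \emph{outer} if it is not on this path. Since $R$ has at most one child, $B$ has a parent, and this parent is outer. For every outer $D$, the nodes $A,C,D$ lie in different components of $T-B$. We claim:
\begin{equation}\label{eq:claim}
\text{if an outer $D$ meets $A$, then $A$ is adjacent to $B$ and }\ \emptyset\neq B\setminus A\subseteq C\cap D.
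\end{equation}
Let $X$ be the node after $A$ on the path from $A$ to $B$. It lies between $A$ and $C$, and between $A$ and $D$. Two applications of Lemma~\ref{lem:claw}(b) give $X\setminus A\subseteq C\cap D$. As $X\setminus A\ne\emptyset$, the nodes $X,C,D$ have a common vertex. By Lemma~\ref{lem:claw}(a) this forces $X=B$, which proves~\eqref{eq:claim}. The same statement holds with $A$ and $C$ exchanged.

Every outer neighbor meets $B$, hence one of $A$ and $C$, and hence both by~\eqref{eq:claim}. Applying~\eqref{eq:claim} to the parent of $B$ and to each end shows that $\CM_v=\{A,B,C\}$. Moreover, a vertex of $B\setminus A$ lies in $C$ and in every outer neighbor. By Lemma~\ref{lem:claw}(a) there is then only one outer neighbor, the parent. So $A$ and $C$ are the only children of $B$.
\end{proof}

We now give every vertex $v$ an \emph{anchor} $\alpha_R(v)\in\CM$ and a \emph{length} $\ell_R(v)$. If $v$ is straight, then $\CM_v$ is a directed path; we let $\alpha_R(v)$ be its lowest node and $\ell_R(v):=|\CM_v|$. If $v$ is bent, we let $\alpha_R(v)$ be the highest node of $\CM_v$ and $\ell_R(v):=0$. By Lemma~\ref{lem:bent},
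\begin{equation}\label{eq:recover}
\CM_v=
\begin{cases}
\text{the $\ell_R(v)$ nearest ancestors of $\alpha_R(v)$, itself included,} & \text{if }\ell_R(v)>0,\\
\text{$\alpha_R(v)$ and its children,} & \text{if }\ell_R(v)=0.
\end{cases}
\end{equation}

\begin{example}
Take a triangle $B=\{a,b,c\}$ and add vertices $x,y,z$ so that $X=\{x,b,c\}$, $Y=\{y,a,c\}$ and $Z=\{z,a,b\}$ are the other max cliques. The clique tree is a star with center $B$; root it at $X$. The vertex $a$ is bent, with anchor $B$. The vertices $b$ and $c$ have length $3$ and anchors $Z$ and $Y$. The vertices $x,y,z$ have length $1$ and anchors $X,Y,Z$.
\end{example}

\section{The Code Tree}\label{sec:code}

From now on, $G=(V,E)$ is a chordal claw-free graph that need not be connected. For a component $K$ of $G$, let $T_K$ be its clique tree. As no leaf of $T_K$ is distinguished, we include one rooted copy of $T_K$ for every leaf and postpone the choice until an order is available.

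The \emph{code tree} $W(G)$ is the uncolored directed tree with a root $\ast$ and the following further nodes. In the table, $K$ ranges over the components of $G$, $R$ over the leaves of $T_K$, $A$ over the nodes of $T_K$, and $v$ over the vertices of $K$. Nodes of different kinds are regarded as distinct.

\begin{center}
\begin{tabular}{lll}
\toprule
kind & node & parent\\
\midrule
component node & $K$ & $\ast$\\
clique node & $(R,R)$ & $K$\\
 & $(R,A)$ with $A\neq R$ & $(R,A')$, where $A'$ is the parent\\
 & & of $A$ in $T_K$ rooted at $R$\\
vertex node & $(R,v)$ & $(R,\alpha_R(v))$\\
tally node & $(R,v,i)$ with $0\le i\le \ell_R(v)$ & $(R,v)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:encode}
There is an $\LREC$-transduction that maps every chordal claw-free graph $G$ to a directed tree isomorphic to $W(G)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:logic}, it suffices to reach $W(G)$ by two successive $\STCC$-transductions.

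The first produces the structure with universe $V\mathbin{\dot\cup}\CM$, the membership relation between $V$ and $\CM$, and the edge relation of the forest $F:=\bigcup_K T_K$. Let a triple $(u,v,w)$ name the set $N[u]\cap N[v]\cap N[w]$. First-order formulas express that a vertex lies in the named set, that the named set is a max clique, and that two triples name the same set. By Lemma~\ref{lem:def}(a), every max clique has a name. The condition in Lemma~\ref{lem:def}(b) is therefore first-order. It defines the edges of $F$, since max cliques from different components are disjoint.

The second transduction works in this structure. It represents the components of $G$ by the connectivity classes of $F$. With the root at $R$, a node $A'$ is the parent of $A$ if and only if the two are adjacent and $A'$ lies on the path from $R$ to $A$. This is definable by~\eqref{eq:path}, with $R$ as a free variable. The property of being bent and the anchor $\alpha_R(v)$ are first-order definable from the parent relation. The length $\ell_R(v)$ is obtained by counting, and it belongs to the number sort because it is at most $|\CM|$. So each row of the table is a definable set of tuples, or of classes, with a definable parent.
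\end{proof}

\section{Canonization}\label{sec:canon}

\begin{theorem}\label{thm:main}
The class of chordal claw-free graphs admits $\LREC$-definable canonization.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:encode}, Theorem~\ref{thm:trees} and Lemma~\ref{lem:decode} below provide transductions
\[
G\ \longmapsto\ W(G)\ \longmapsto\ \text{an ordered copy of }W(G)\ \longmapsto\ \text{an ordered copy of }G .
\]
By Proposition~\ref{prop:logic}, their composition is an $\LREC$-transduction.
\end{proof}

\begin{lemma}\label{lem:decode}
There is an $\STCC$-transduction that, for every chordal claw-free graph $G$, maps every ordered copy of $W(G)$ to an ordered copy of $G$.
\end{lemma}

\begin{proof}
We may take the input to be $W(G)$ with an arbitrary linear order. Its ancestor relation is definable by~\eqref{eq:path}.

We first recognize the kinds of the nodes. Every clique node $(R,A)$ has a child. This is clear if $A$ has a child in the rooted clique tree. If it has none, choose $v\in A$ outside the parent of $A$ (any $v\in A$ if $A=R$); then $\CM_v=\{A\}$, and $(R,v)$ is a child of $(R,A)$. The root, the component nodes and the vertex nodes have children by construction. So the tally nodes are exactly the leaves, and the vertex nodes are exactly the parents of leaves. The component nodes are the children of the root, and all other non-root nodes are clique nodes.

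Each component node $K$ has a least child $(R_K,R_K)$ in the given order. Let $U$ be the set of vertex nodes that descend from one of these least children. Then $U$ is definable, and the map $h$ that sends a vertex $v$ of a component $K$ to $(R_K,v)$ is a bijection from $V$ to $U$.

For a node $x\in U$ with $\ell+1$ children, define
\[
P(x):=
\begin{cases}
\text{the $\ell$ nearest proper ancestors of $x$,} & \text{if }\ell>0,\\
\text{the parent of $x$ and the clique nodes among its children,} & \text{if }\ell=0.
\end{cases}
\]
The relation $z\in P(x)$ is definable. In the first case it says that $z$ is a proper ancestor of $x$ and that the path from $z$ to $x$ has at most as many nodes as $x$ has children.

By~\eqref{eq:recover}, we have $P(h(v))=\{(R_K,A)\mid A\in\CM_v\}$ for every vertex $v$ of $K$. So by~\eqref{eq:adj}, distinct vertices $u,v$ of $G$ are adjacent if and only if $P(h(u))$ meets $P(h(v))$. The transduction outputs the universe $U$, the edges $xy$ with $x\ne y$ and $P(x)\cap P(y)\neq\emptyset$, and the given order restricted to $U$. The map $h$ shows that this is an ordered copy of $G$.
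\end{proof}

\section{Implications}\label{sec:implications}

The consequences drawn in~\cite{Gru19} follow in the standard way. We use that $\LREC$ contains $\DTC$, is contained in $\FPC$, and can be evaluated in logarithmic space~\cite{GGHL13}.

\begin{corollary}
On chordal claw-free graphs, $\LREC$ captures $\LOGSPACE$ and $\FPC$ captures $\PTIME$.
\end{corollary}

\begin{proof}
Sentences of the two logics can be evaluated within the respective bounds. Conversely, an isomorphism-invariant property in $\LOGSPACE$ or $\PTIME$ is expressed on ordered copies by a sentence of $\DTC$ or of fixed-point logic, respectively~\cite{Imm87,Imm86,Var82}. Both $\LREC$ and $\FPC$ are closed under transductions~\cite{GGHL13,Gro17}, so this sentence can be pulled back along the canonization.
\end{proof}

\begin{corollary}
Chordal claw-free graphs can be canonized, and tested for isomorphism, in logarithmic space.
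\end{corollary}

\begin{proof}
Evaluate the formulas of the canonization to print the adjacency matrix of the ordered copy. Two graphs are isomorphic exactly if these matrices agree.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The code tree is a complete invariant: by Lemmas~\ref{lem:encode} and~\ref{lem:decode}, chordal claw-free graphs $G$ and $H$ are isomorphic if and only if $W(G)$ and $W(H)$ are. Encoding and decoding use only reachability and counting, and the recursion operator of $\LREC$ is needed only inside Theorem~\ref{thm:trees}. The same proof therefore works for every logic that contains $\STCC$, is closed under composition of transductions, and canonizes directed trees.

\end{document}
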